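# A short proof of the formula for the Łojasiewicz exponent of non-degenerate surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzostowski, Krasiński and Oleksik expressed the Łojasiewicz exponent of a non-degenerate isolated surface singularity through the non-exceptional faces of its Newton polyhedron. We give a short, self-contained proof of their formula. For the lower bound, we show that a face whose plane meets an axis too far from the origin defines a polynomial whose general fibre is a union of affine lines. The upper bound comes from one step of the simplex method.

## 1. Introduction

Let $f\in\mathbb C\{z_1,\dots,z_n\}$ be an *isolated singularity*: $f(0)=0$, and the gradient $\nabla f$ vanishes at the origin but at no other point near it. The *Łojasiewicz exponent* $\mathcal L_0(f)$ is the least $\theta$ for which $|\nabla f(p)|\ge C|p|^\theta$ holds near $0$ with some $C>0$. By [LT08],

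$$\mathcal L_0(f)=\sup_\Phi\frac{\operatorname{ord}(\nabla f\circ\Phi)}{\operatorname{ord}\Phi},\tag{1}$$

where $\Phi$ runs over the non-zero elements of $\mathbb C\{t\}^n$ with $\Phi(0)=0$, and the order of a vector is the least order of its components. In particular, $\mathcal L_0(f)\ge1$.

Arnold [Arn04, Problem 1975-1] proposed to read the discrete invariants of generic singularities from their Newton polyhedra. For $\mathcal L_0(f)$, Fukui [Fuk91] gave an upper bound and Lenarcik [Len98] settled the case $n=2$. For $n=3$, Oleksik [Ole13] obtained an upper bound in terms of non-exceptional faces, and Brzostowski, Krasiński and Oleksik [BKO20] proved that it is attained. Sigurðsson [Sig25] later showed that the analogous formula fails for $n=4$. Using embedded resolutions and a Morse–Smale complex, he found a different formula for general $n$, in terms of Newton numbers.

Here we give a new proof of the theorem of [BKO20]. The original proof passes to generic coefficients by a theorem of Brzostowski [Brz19]. It then constructs branches of polar curves by means of the theorems of Bernstein and Maurer, with separate cases according to a mixed volume and the position of the face. The upper bound is quoted from [Ole13].

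We need none of these results. If the plane of a face $S$ meets the first axis beyond $\mathcal L_0(f)+1$, a gradient flow shows that the general fibre of $f_S(1,y,z)$ consists of affine lines. A comparison of degrees on one such line then shows that $S$ is exceptional. We also prove the upper bound in full. Apart from (1), we use only the curve selection lemma and textbook facts.

Several ingredients have precedents. The flow is of the kind used by Łojasiewicz and by Kuo [Kuo69]. Lemma 2 is a standard chain rule argument; a closely related inequality is [Dzh26, Lemma 2.2]. The passage to the limit in Theorem 3 is modelled on the fact that cycles of the general fibre of a polynomial survive deformation (see Siersma and Tibăr [ST11, Proposition 2.1]). The plan of the upper bound is Oleksik's, and Lemma 4 is a variant of [Ole13, Lemma 3.1], with a different and much shorter proof.

## 2. The main theorem

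From now on $n=3$, the variables are $(z_1,z_2,z_3)=(x,y,z)$, and $\partial_j=\partial/\partial z_j$. We identify monomials with their exponents, so that $\operatorname{supp}f\subset\mathbb N^3$. The *Newton polyhedron* $\Gamma_+(f)$ is the convex hull of $\operatorname{supp}f+\mathbb R^3_+$, where $\mathbb R_+=[0,\infty)$. We write $\Gamma(f)$ for the set of its compact faces and $\Gamma^2(f)$ for the set of two-dimensional ones.

For $S\in\Gamma(f)$, let $f_S$ be the sum of the terms of $f$ lying on $S$. The germ $f$ is *non-degenerate on $S$* if $\nabla f_S$ has no zero in $(\mathbb C^*)^3$; this is automatic for a vertex. It is *non-degenerate* (in the sense of Kushnirenko [Kou76]) if this holds for all $S\in\Gamma(f)$.

Let $v\in\mathbb R^3$ have positive coordinates. We denote by $\operatorname{in}_v h$ the part of lowest $v$-degree of a series $h$, and by $l_v$ the $v$-degree of $\operatorname{in}_v f$. Then $\operatorname{in}_v f=f_S$ for a face $S=S_v\in\Gamma(f)$. Note that $\operatorname{in}_v\partial_jf=\partial_j\operatorname{in}_vf$ whenever the right-hand side is non-zero.

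Every $S\in\Gamma^2(f)$ equals $S_v$ for some $v$ with positive integer coordinates. The plane of $S$ meets the $i$-th axis at distance

$$m_i(S):=l_v/v_i$$

from the origin. We put $m(S):=\max_i m_i(S)$. The face $S$ is *exceptional with respect to the $i$-th axis* if $\partial_jf_S=cz_i^k$ for some $j\ne i$, $c\neq0$ and $k\geq 1$. Equivalently, $z_i^kz_j$ is the only monomial of $f_S$ divisible by $z_j$. Let $E(f)$ be the set of faces that are exceptional with respect to at least one axis.

**Theorem 1** ([BKO20]). *Let $f:(\mathbb C^3,0)\to(\mathbb C,0)$ be a non-degenerate isolated singularity with $\Gamma^2(f)\setminus E(f)\ne\varnothing$. Then*

$$\mathcal L_0(f)=\max_{S\in\Gamma^2(f)\setminus E(f)}m(S)-1.$$

**Comment.** The germs excluded by the last hypothesis are described, and their exponents computed, in [Ole13, Theorem 1.8]. Our proof does not use that description.

## 3. Preliminaries

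We use the curve selection lemma in the following form.

**Theorem 2** ([Łoj65]). *Let $Z\subset\mathbb R^N\setminus\{0\}$ be defined near $0$ by finitely many real analytic inequalities, strict or not. If $0\in\overline Z$, then there is a real analytic arc $\Phi$ with $\Phi(0)=0$ and $\Phi(t)\in Z$ for small $t>0$.*

We also need a classical characterization of the affine line.

**Lemma 1.** *Let $C\subset\mathbb C^2$ be a smooth connected algebraic curve. If $\int_\gamma\eta=0$ for every smooth loop $\gamma$ in $C$ and every polynomial $1$-form $\eta$ on $\mathbb C^2$, then $C$ is algebraically isomorphic to $\mathbb C$.*

*Proof.* Every regular $1$-form on $C$ is the restriction of a polynomial one, so it has no non-zero periods. The curve $C$ is a compact Riemann surface $\overline C$ with a non-empty finite set removed. In positive genus, $\overline C$ would carry a holomorphic form with a non-zero period, along a loop that can be moved into $C$. So $\overline C=\mathbb P^1$. If at least two points were removed, we could place two of them at $s=0$ and $s=\infty$, and $ds/s$ would have a non-zero period. ∎

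## 4. Fibres associated with a face

In this section $f$ is any isolated singularity in $\mathbb C^3$, possibly degenerate. The key step of the paper is the following.

**Theorem 3.** *Let $v$ have positive integer coordinates and satisfy $l_v/v_1>\mathcal L_0(f)+1$. Put $g(y,z):=(\operatorname{in}_vf)(1,y,z)$. If $c$ is not a critical value of $g$, then every connected component of $g^{-1}(c)$ is isomorphic to $\mathbb C$.*

We first transfer the Łojasiewicz inequality to the planes $x=\mathrm{const}$.

**Lemma 2.** *Let $m>\mathcal L_0(f)+1$ be rational and let $K>0$. There is $\rho>0$ such that, for $|(x,y,z)|\le\rho$,*

$$|f|\le K|x|^m\quad\Longrightarrow\quad|(\partial_2f,\partial_3f)|\ge|x|^{m-1}.$$

*Proof.* Otherwise Theorem 2 gives an arc $\Phi=(\varphi_1,\varphi_2,\varphi_3)\in\mathbb C\{t\}^3$ with $\Phi(0)=0$ on which $|f|\le K|x|^m$ and $|(\partial_2f,\partial_3f)|<|x|^{m-1}$ for small $t>0$. In particular, $\varphi_1\ne0$. Put $e:=\operatorname{ord}\varphi_1$ and $e_0:=\operatorname{ord}\Phi\le e$. Then $f\circ\Phi$ has order at least $me$, while $\partial_2f\circ\Phi$ and $\partial_3f\circ\Phi$ have order at least $(m-1)e$. Hence the right-hand side of

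$$t\varphi_1'\,(\partial_1f\circ\Phi)=t(f\circ\Phi)'-t\varphi_2'\,(\partial_2f\circ\Phi)-t\varphi_3'\,(\partial_3f\circ\Phi)$$

has order at least $(m-1)e+e_0$. As $m>2$, we get

$$\operatorname{ord}(\partial_1f\circ\Phi)\ge(m-2)e+e_0\ge(m-1)e_0.$$

Thus $\operatorname{ord}(\nabla f\circ\Phi)\ge(m-1)\operatorname{ord}\Phi$, contrary to (1). ∎

*Proof of Theorem 3.* Put $l:=l_v$ and $m:=l/v_1$. For small $t>0$ let

$$G_t(y,z):=f(t^{v_1},y,z),\qquad\sigma_t(y,z):=(t^{v_2}y,t^{v_3}z),\qquad g_t:=t^{-l}\,G_t\circ\sigma_t.$$

The function $g_t(y,z)$ extends holomorphically in $(t,y,z)$ to a neighbourhood of $\{0\}\times\mathbb C^2$, with $g_0=g$.

Let $\gamma$ be a smooth loop in $g^{-1}(c)$. Since $\nabla g\neq0$ on $\gamma$, the implicit function theorem gives loops $\gamma_t=\gamma+\lambda_t\,\overline{\nabla g\circ\gamma}$ in $g_t^{-1}(c)$, where the complex-valued function $\lambda_t$ depends smoothly on $t$ and $\lambda_0=0$. Choose a closed ball $B\subset\mathbb C^2$ and $K>0$ such that, for all small $t$, the loop $\gamma_t$ lies in $B$ and $|g_t|\le K$ on $B$. In particular, $|c|\le K$. Take $\rho$ from Lemma 2. Then

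$$|(t^{v_1},q)|\le\rho,\quad|G_t(q)|\le Kt^l\quad\Longrightarrow\quad|\nabla G_t(q)|\ge t^{l-v_1}.\tag{2}$$

So $X_t:=\{q\in\mathbb C^2:|(t^{v_1},q)|<\rho,\ G_t(q)=ct^l\}$ is a smooth complex curve. For small $t$ it contains the loop $\sigma_t\circ\gamma_t$.

We claim that this loop is null-homotopic in $X_t$. For $p\in\sigma_t(B)$ consider the equation

$$\frac{dq}{ds}=\bigl(ct^l-G_t(p)\bigr)\frac{\overline{\nabla G_t(q)}}{|\nabla G_t(q)|^2},\qquad q(0)=p,\quad 0\le s\le1.$$

Along a solution, $G_t(q(s))=(1-s)G_t(p)+sct^l$, so $|G_t(q(s))|\le Kt^l$. By (2), the speed is at most $2Kt^{v_1}$ as long as $|(t^{v_1},q)|\le\rho$. This bound and the set $\sigma_t(B)$ both shrink to $0$ with $t$. Hence, for small $t$, the solution stays in the compact set given by $|(t^{v_1},q)|\le\rho/2$ and $|G_t(q)|\le Kt^l$, on which $\nabla G_t\neq0$. It therefore exists for all $s\in[0,1]$.

The map $p\mapsto q(1)$ sends $\sigma_t(B)$ continuously into $X_t$ and fixes every point of $\sigma_t\circ\gamma_t$. Since $\sigma_t(B)$ is convex, the claim follows.

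Holomorphic $1$-forms on a complex curve are closed. So, for every polynomial $1$-form $\eta$,

$$\int_{\gamma_t}\eta=\int_{\sigma_t\circ\gamma_t}(\sigma_t^{-1})^*\eta=0.$$

Letting $t\to0$ gives $\int_\gamma\eta=0$, and Lemma 1 applies to each component of $g^{-1}(c)$. ∎

**Example.** The germ $f=(x^4+y^3)z+x^4y+\frac14y^4+x^6+z^5$ is used in [BKO20] to show that the polar branch sought there, with orders proportional to $v=(3,4,4)$, need not exist. Here $l_v=16$ and $g=(1+y^3)z+y+\frac14y^4$. The general fibre of $g$ is a line with three points removed, so Theorem 3 gives $\mathcal L_0(f)\ge\frac{16}3-1$ directly.

Non-degeneracy enters the lower bound only through the next result.

**Theorem 4.** *Let $S\in\Gamma^2(f)$ and assume that $f$ is non-degenerate on the edges of $S$. If $m_i(S)>\mathcal L_0(f)+1$, then $S$ is exceptional with respect to the $i$-th axis.*

*Proof.* We may take $i=1$. Put $g(y,z):=f_S(1,y,z)$. The projection $\nu\mapsto(\nu_2,\nu_3)$ is bijective on the plane of $S$ and maps $\operatorname{supp}f_S$ onto $\operatorname{supp}g$. As $\dim S=2$, neither $\partial_yg$ nor $\partial_zg$ is zero. A polynomial has finitely many critical values, so there is a point $p$ such that $\partial_yg(p)\,\partial_zg(p)\ne0$ and $g(p)$ is not a critical value.

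By Theorem 3, the component through $p$ of the fibre of $g$ is the image of a polynomial embedding $\Psi=(\psi_1,\psi_2):\mathbb C\to\mathbb C^2$. The vectors $\Psi'$ and $(\partial_zg,-\partial_yg)\circ\Psi$ are tangent to this curve and never vanish. Their ratio is thus a polynomial without zeros, that is, a constant $\lambda\ne0$:

$$\partial_zg\circ\Psi=\lambda\psi_1',\qquad\partial_yg\circ\Psi=-\lambda\psi_2'.\tag{3}$$

By the choice of $p$, the degrees $a:=\deg\psi_1$ and $b:=\deg\psi_2$ are positive.

Give $y$ and $z$ the weights $a$ and $b$. Let $h$ be the part of $g$ of highest weighted degree, and let $d>0$ be that degree. Then $h=f_T(1,y,z)$ for a vertex or an edge $T$ of $S$. Let $\xi\in(\mathbb C^*)^2$ be the pair of leading coefficients of $\Psi$.

We have $\nabla h(\xi)\ne0$. Indeed, otherwise Euler's identity for $h$ gives $h(\xi)=0$, and then Euler's identity for $f_T$ gives $\nabla f_T(1,\xi)=0$, contrary to non-degeneracy. Consequently,

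$$\deg(\partial_yg\circ\Psi)=d-a\qquad\text{or}\qquad\deg(\partial_zg\circ\Psi)=d-b.$$

By (3), these two degrees are $b-1$ and $a-1$, respectively. In either case,

$$d=a+b-1.$$

By symmetry we may assume $a\le b$. Then every monomial divisible by $z$, other than $z$ itself, has weighted degree at least $a+b$, and so does not occur in $g$. Thus $\partial_zg$ is a non-zero constant, which means that $\partial_3f_S$ is a non-zero multiple of a power of $x$. ∎

## 5. The geometry of the dual polyhedron

Again let $f$ be any isolated singularity in $\mathbb C^3$. Put

$$P:=\{w\in\mathbb R^3_+:\langle w,\nu\rangle\ge1\text{ for all }\nu\in\operatorname{supp}f\}.$$

Only the finitely many coordinatewise minimal points of $\operatorname{supp}f$ matter here, so $P$ is a convex polyhedron. Clearly $P+\mathbb R_+^3=P$. Call $\nu\in\operatorname{supp}f$ *tight at* $w\in P$ if $\langle w,\nu\rangle=1$.

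A point of $P$ with positive coordinates is a vertex exactly when three linearly independent exponents are tight at it. Such vertices $u$ therefore correspond bijectively to the faces $S=S_u\in\Gamma^2(f)$. The monomials tight at $u$ are those of $f_S$, and $m_i(S)=1/u_i$.

**Lemma 3.** *Let $\{i,j,r\}=\{1,2,3\}$, and let $u,w\in P$ have positive coordinates, with $w_i<u_i$. If monomials $z_i^kz_j$ and $z_i^pz_r^n$, where $n\ge1$, are tight at $u$, then $\operatorname{in}_w\partial_jf=cz_i^k$ with $c\ne0$.*

*Proof.* We have

$$kw_i+w_j\ge1=ku_i+u_j,\qquad pw_i+nw_r\ge1=pu_i+nu_r.$$

So $w_j\ge u_j$ and $w_r\ge u_r$, whence $w_j/w_i>u_j/u_i$ and $w_r/w_i>u_r/u_i$. Every $\nu\in\operatorname{supp}\partial_jf$ satisfies $\langle u,\nu\rangle\ge1-u_j=ku_i$. Therefore

$$\frac{\langle w,\nu\rangle}{w_i}\ge\frac{\langle u,\nu\rangle}{u_i}\ge k,$$

and the first inequality is strict unless $\nu_j=\nu_r=0$. Thus $z_i^k$, which occurs in $\partial_jf$, is its only monomial of lowest $w$-degree. ∎

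**Lemma 4.** *Let $S$ maximize $m_1$ on $\Gamma^2(f)\setminus E(f)\neq\varnothing$, and let $u$ be the corresponding vertex of $P$. Suppose that $w_1<u_1$ for some $w\in P$. Then, possibly after interchanging $y$ and $z$, monomials $x^kz$ and $x^py^n$ with $n\ge1$ are tight at $u$.*

*Proof.* The vertex $u$ does not minimize the first coordinate on $P$, so this coordinate strictly decreases along some edge of $P$ issuing from $u$. The edge is bounded, because $P\subset\mathbb R^3_+$. Its other end is a vertex $u'$ with $u'_1<u_1$.

As $u$ has positive coordinates, the line through $u$ and $u'$ is given by two equations $\langle\cdot,\alpha\rangle=\langle\cdot,\beta\rangle=1$ with linearly independent $\alpha,\beta\in\operatorname{supp}f$. No coordinate plane contains both $\alpha$ and $\beta$. For otherwise the edge would be parallel to an axis, and one of its ends would be an interior point of a half-line contained in $P$.

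We show that, for some ordering $i,j,r$ of the indices, exactly one of $\alpha,\beta$ is divisible by $z_j$, and that it has the form $z_i^kz_j$. At least one of them is divisible by $z_j$, whatever $j$ is.

*Case (a): $u'$ has positive coordinates.* It corresponds to a face $S'$ with $m_1(S')>m_1(S)$. By the choice of $S$, the face $S'$ is exceptional. So, for some $i\neq j$, the only monomial tight at $u'$ and divisible by $z_j$ has the form $z_i^kz_j$, as required.

*Case (b): $u'_i=0$ for some $i$.* Then no power of $z_i$ occurs in $f$. Since $\nabla f$ does not vanish identically on the $i$-th axis, $f$ contains a power of $z_i$ multiplied by some $z_j$, $j\neq i$. Hence $u'_j\ge1$. Next, $z_j$ does not divide $f$: if $f=z_jh$, then $h(0)=0$ and $\nabla f$ vanishes on the positive-dimensional set $\{z_j=h=0\}$. So $f$ contains a monomial in $z_i$ and $z_r$ alone, which forces $u'_r>0$. Thus every monomial tight at $u'$ and divisible by $z_j$ has the form $z_i^kz_j$. At most one such monomial is tight at $u$, because $u_i>0$.

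In both cases $\alpha$ and $\beta$ are the monomials $z_i^kz_j$ and $z_i^pz_r^n$. Here $n\geq1$, since they do not both lie in the plane $\nu_r=0$. It remains to see that $i=1$.

Along the edge, the coordinates

$$w_j=1-kw_i,\qquad w_r=(1-pw_i)/n$$

are non-increasing functions of $w_i$. So if $i\ne1$, then $u'_1<u_1$ implies $u'_i>u_i$. This is impossible in case (b). In case (a), Lemma 3 applied to the pair $(u',u)$ gives $\partial_jf_S=\operatorname{in}_u\partial_jf=cz_i^k$. Then $S$ is exceptional, a contradiction. ∎

## 6. Proof of the main theorem

Let $f$ be as in Theorem 1, and let $M$ be the maximum of $m(S)$ over $\Gamma^2(f)\setminus E(f)$. By Theorem 4, every non-exceptional face satisfies $m(S)\le\mathcal L_0(f)+1$. Hence $\mathcal L_0(f)\ge M-1$.

For the opposite inequality, take an arc $\Phi=(\varphi_1,\varphi_2,\varphi_3)$ as in (1). We must show that

$$\operatorname{ord}(\nabla f\circ\Phi)\le(M-1)\operatorname{ord}\Phi.\tag{4}$$

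Both orders are finite, so they do not change if the zero components of $\Phi$ are replaced by $t^N$ with $N$ large. We may thus assume that all $v_i:=\operatorname{ord}\varphi_i$ are finite. After permuting the variables, $v_1=\operatorname{ord}\Phi$. Put $w:=v/l_v\in P$, and choose $S$ and $u$ as in Lemma 4. All coordinates of $u$ are at least $1/M$.

Suppose first that $w_1\ge u_1$. Then $l_v\le Mv_1$. By non-degeneracy on $S_v$, some $\partial_j\operatorname{in}_vf$ does not vanish at the vector of initial coefficients of $\Phi$. For this $j$,

$$\operatorname{ord}(\partial_jf\circ\Phi)=l_v-v_j\le(M-1)v_1.$$

Suppose now that $w_1<u_1$. By Lemma 4, possibly after interchanging $y$ and $z$, monomials $x^kz$ and $x^py^n$ with $n\geq1$ are tight at $u$. Lemma 3 gives $\operatorname{in}_v\partial_3f=cx^k$ with $c\ne0$. Moreover, $1=ku_1+u_3\ge(k+1)/M$. Therefore

$$\operatorname{ord}(\partial_3f\circ\Phi)=kv_1\le(M-1)v_1.$$

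In both cases (4) holds, and the theorem is proved. ∎

## 7. Concluding remarks

1. The lower bound holds one face at a time and also applies to degenerate singularities. By Theorem 4, the inequality $\mathcal L_0(f)\ge m_i(S)-1$ requires only that $S$ be non-exceptional with respect to the $i$-th axis and that $f$ be non-degenerate on the edges of $S$.

2. Both halves of the proof use the assumption of three variables. In Section 4 it makes the fibres of $g$ curves. In Section 5 it makes an edge of $P$ correspond to a pair of monomials. By the counterexample in [Sig25], the theorem itself does not extend to four variables.

## References

[Arn04] V. I. Arnold, *Arnold's Problems*, Springer and PHASIS, 2004.

[BKO20] S. Brzostowski, T. Krasiński and G. Oleksik, *The Łojasiewicz exponent of non-degenerate surface singularities*, arXiv:2010.06071.

[Brz19] S. Brzostowski, *A note on the Łojasiewicz exponent of non-degenerate isolated hypersurface singularities*, in: Analytic and Algebraic Geometry 3, Łódź University Press, 2019.

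[Dzh26] R. Dzhafarov, *On the attainment of the Łojasiewicz exponent*, arXiv:2612.21095.

[Fuk91] T. Fukui, *Łojasiewicz type inequalities and Newton diagrams*, Proc. Amer. Math. Soc. 112 (1991), 1169–1183.

[Kou76] A. G. Kouchnirenko, *Polyèdres de Newton et nombres de Milnor*, Invent. Math. 32 (1976), 1–31.

[Kuo69] T.-C. Kuo, *On $C^0$-sufficiency of jets of potential functions*, Topology 8 (1969), 167–171.

[Len98] A. Lenarcik, *On the Łojasiewicz exponent of the gradient of a holomorphic function*, Banach Center Publ. 44 (1998), 149–166.

[Łoj65] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.

[LT08] M. Lejeune-Jalabert and B. Teissier, *Clôture intégrale des idéaux et équisingularité*, Ann. Fac. Sci. Toulouse Math. (6) 17 (2008), 781–859.

[Ole13] G. Oleksik, *The Łojasiewicz exponent of nondegenerate surface singularities*, Acta Math. Hungar. 138 (2013), 179–199; arXiv:1110.4273.

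[Sig25] B. Sigurðsson, *On the Jacobian polygon and Łojasiewicz exponent of isolated complex hypersurface singularities*, arXiv:2509.06150.

[ST11] D. Siersma and M. Tibăr, *Betti bounds of polynomials*, arXiv:1101.3678.
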